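# Absence of a finite dynamic critical exponent in the three-dimensional Ising model with disjoint linear defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of the three-dimensional Ising model diluted by non-intersecting lines is studied analytically. Simulations of this model have been fitted by a critical power law with $z\simeq2.49$. We prove that no such law holds asymptotically. At every temperature below the transition of the pure model, including the reported critical temperature, the magnetization of an ordered initial state and the equilibrium autocorrelation approach their limits no faster than $\exp(-A\sqrt{\ln t})$. A typical sample of size $L$ has a relaxation time of at least $\exp(c\ln^2L)$, so $z=\infty$. Both bounds have the optimal form within the class of ensembles considered. Relaxation slower than any power is also established for Gaussian long-range correlated disorder with $a<2$.

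## 1. Introduction

Defects in crystals are often extended, and their spatial correlations can alter critical behavior. In the model of Weinrib and Halperin (WH) [1] these correlations decay as $r^{-a}$. Randomly oriented lines in three dimensions correspond to $a=2$. For this case WH predicted $\nu=1$, whereas a two-loop calculation at fixed dimension [2] gave $\nu=0.716$ and $z=2.495$ for the Ising model.

Ballesteros and Parisi [3] simulated lines that are allowed to cross and found $\nu\simeq1$. Prudnikov, Prudnikov, Zheng, Dorofeev and Kolesnikov [4] required the lines to be disjoint, arguing that this is the proper realization of the WH model. At spin concentration $p=0.8$ and $T_c=3.9281$ they fitted the relaxation from an ordered state by

$$M(t)\sim t^{-\beta/\nu z},\qquad \beta/\nu z\simeq0.21,\qquad z=2.489(21). \tag{1}$$

Later simulations with crossing lines [5] and with Gaussian disorder [6] again gave $\nu$ near 1. The impurity pair correlation was found to have $a\simeq2$ whether or not the lines cross [7]. To our knowledge, the existence of a finite $z$ for the model of Ref. [4] has not been questioned.

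We show that disjointness itself destroys the law (1). The argument rests on the rare-region mechanism proposed in Ref. [8] and made rigorous for independent dilution in Ref. [9]. A defect-free cube of side $\ell$ keeps its magnetization for a time $e^{c\ell^2}$. For point defects such a cube has probability $e^{-C\ell^3}$, and its contribution decays faster than any power of $t$. Stronger rare-region effects are known for planar defects [10], and for correlated disorder in quantum chains and the contact process [11].

For crossing lines the probability of the cube is $e^{-C\ell^2}$. The new observation is that for disjoint lines it is at least $e^{-C\ell}$, because $6\ell$ lines around a cube keep all other lines out of it.

Section 2 defines the model and states the published results that we use. Section 3 contains the main theorem and the proof that its form is optimal. Crossing lines and Gaussian disorder are treated in Section 4. Section 5 discusses the scope of the results.

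## 2. Model and Methods

On the periodic cubic lattice of size $L$ let

$$H=-\sum_{\langle ij\rangle}p_ip_jS_iS_j,\qquad S_i=\pm1 .$$

A *$k$-line* is a row of $L$ sites parallel to the axis $k$. It is labeled by $(x_{k+1},x_{k+2})$, with indices taken modulo 3. A *sample* is a family of pairwise disjoint lines, with $p_i=0$ on the lines and $p_i=1$ elsewhere. Two perpendicular lines in one plane always meet, which gives the following rule.

> **Exclusion rule.** No coordinate plane contains lines of two different directions.

We allow any ensemble of samples with two properties.

* **(E1)** It is invariant under arbitrary permutations of the values of each coordinate.
* **(E2)** For some $\rho>0$, with probability tending to 1 as $L\to\infty$, there are at least $\rho L^2$ lines of each direction.

Permuting parallel planes preserves disjointness. Hence (E1) holds for any procedure that selects lines uniformly at random subject to disjointness. The uniform distribution on samples with $\lfloor(1-p)L^2/3\rfloor$ lines of each direction has both properties. So does the removal of random lines one at a time, as shown in Subsection 3.4.

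The dynamics is the Metropolis algorithm in continuous time. Each spin flips at rate $\min(1,e^{-\Delta H/T})$, so $t$ counts Monte Carlo steps per spin. Everything below also holds for heat-bath rates.

Let $P_t$ be the semigroup and $\pi$ the Gibbs measure. Let $\tau$ be the relaxation time, that is, the inverse spectral gap. For a given sample define

$$m_i(t)=(P_tS_i)(+),\qquad c_i(t)=\langle S_i(0)S_i(t)\rangle_\pi,$$

$$M(t)=L^{-3}\sum_ip_im_i(t),\qquad C(t)=L^{-3}\sum_ip_ic_i(t),$$

where $+$ is the fully ordered state. Square brackets denote the average over samples. Normalizing by the number of spins, as in Ref. [4], only multiplies $M$ by $1/p$.

The dynamics is attractive [12]. Therefore $m_i(t)$ is nonincreasing, and by spin reversal $|P_tS_i|\le m_i(t)$ in every configuration. Reversibility gives $c_i(t)=\|P_{t/2}S_i\|_\pi^2$. It follows that

$$0\le c_i(t)\le m_i(t),\qquad c_i(t)\le e^{-t/\tau},\qquad m_i,\ c_i\ \text{are nonincreasing}. \tag{2}$$

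Let $T_0\simeq4.51$ be the critical temperature of the pure model. We use three published results.

**(R1) Infrared bound** [13]. One has $T_0\ge6/W>3.95$, where $W=1.5163\ldots$ is Watson's integral. In particular $3.9281<T_0$ holds rigorously.

**(R2) Surface-order estimate** (Pisztora [14], extended to all $T<T_0$ by Bodineau [15]). Let $T<T_0$, and let $\vartheta>0$ be the density of the infinite Fortuin–Kasteleyn (FK) cluster of the pure model. For every $\varepsilon\in(0,\vartheta/2)$ there are $R,c>0$ with the following property. In a cube of large side $\ell$ with any FK boundary condition, with probability at least $1-e^{-c\ell^2}$:

* the open bonds inside the cube form a cluster of at least $(\vartheta-\varepsilon)\ell^3$ sites;
* all other clusters of diameter greater than $R$ contain together at most $\varepsilon\ell^3$ sites.

**(R3) Cut-width bound** (Ref. [16], Proposition 1.1). Consider a graph with $n$ vertices and degrees at most 6. Suppose its vertices can be ordered so that at most $w$ edges leave any initial segment. Then the heat-bath dynamics has $\tau\le n\,e^{(4w+12)/T}$. Metropolis rates are larger, so the same bound applies to them.

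## 3. Relaxation of the 3D Ising model with disjoint linear defects

### 3.1 Probability of a defect-free cube

Let $\Lambda=\{1,\dots,\ell\}^3$. We call $\Lambda$ *caged* if, for each $k$, the sample contains the $2\ell$ $k$-lines with

$$x_{k+1}\in\{1,\dots,\ell\},\qquad x_{k+2}\in\{0,\ell+1\}. \tag{3}$$

These $6\ell$ lines cover all sites adjacent to $\Lambda$ from outside. A $j$-line through $\Lambda$ would cross the face $x_j=0$, which is covered by $(j+1)$-lines. No such line can be present. **A caged cube is therefore an isolated, defect-free component of the magnet.**

Let $X_\ell$ be the fraction of the $L^3$ translates of $\Lambda$ that are caged, and put $q=(\rho^2/2)^3$.

**Lemma 1.** *Fix a sample with at least $\rho L^2$ lines of each direction, and let $L\ge2\ell/\rho^2$. After independent uniform permutations of the three coordinates,*

$$\mathbb E X_\ell\ge q^{\ell},\qquad \operatorname{Var}X_\ell\le 5(\ell+2)^2/L .$$

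*Proof.* Let $s^j_0,\dots,s^j_{\ell+1}$ be the values of $x_j$ that are mapped to $0,\dots,\ell+1$. They form three independent uniform tuples of distinct values. Each tuple has at most $L(L-1)L^\ell$ possibilities.

Condition (3) for direction $k$ involves only the inner values $s^{k+1}_1,\dots,s^{k+1}_\ell$ and the outer values $s^{k+2}_0,s^{k+2}_{\ell+1}$. Let $N_k$ be the number of ways to satisfy it with distinct inner values and distinct outer values. The three conditions involve different variables.

When all three conditions hold, the inner planes of coordinate $j$ contain $(j+2)$-lines and its outer planes contain $(j+1)$-lines. By the exclusion rule, inner and outer values are then automatically different. The number of favorable triples of tuples is thus exactly $N_1N_2N_3$.

We bound $N_k$ by the counting argument of Kővári, Sós and Turán [17]. Let $d_y$ be the number of $k$-lines with $x_{k+1}=y$. For $v\ne v'$, let $D_{vv'}$ be the number of $y$ for which both $k$-lines $(y,v)$ and $(y,v')$ are present. By convexity,

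$$\sum_{v\ne v'}D_{vv'}=\sum_yd_y(d_y-1)\ge L\cdot\rho L(\rho L-1).$$

The mean of $D_{vv'}$ over the $L(L-1)$ ordered pairs is therefore at least $\rho^2L-1$. Using convexity again,

$$N_k\ge\sum_{v\neq v'}(D_{vv'}-\ell+1)_+^{\ell}\ge L(L-1)(\rho^2L-\ell)^\ell\ge L(L-1)(\rho^2L/2)^\ell .$$

Dividing by the number of tuples gives $\mathbb EX_\ell\ge q^\ell$.

For the variance, put $n=\ell+2$ and consider two translates of $\Lambda$. Their windows of $n$ consecutive values overlap in some coordinate for a fraction at most $6n/L$ of all pairs. For any other pair, the two sets of tuples are distributed as independent ones conditioned to have no value in common in any coordinate. The event excluded by this conditioning has probability at most $3n^2/L$, and this bounds the covariance of the two indicators. Hence $\operatorname{Var}X_\ell\le(3n^2+6n)/L\le5n^2/L$. ∎

### 3.2 Lifetime of the magnetization in a cube

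**Lemma 2.** *For $T<T_0$ there are $\mu\in(0,1)$, $\kappa>0$ and $\ell_0$ with the following property. Let $\Lambda$ be a defect-free cube of side $\ell\ge\ell_0$ in an arbitrarily diluted lattice with $L\ge\ell+2$. Then*

$$\sum_{i\in\Lambda}c_i(t)\ge\tfrac12\mu^2\ell^3\qquad\text{for } t\le e^{\kappa\ell^2}.$$

*Proof.* Put $S=\sum_{i\in\Lambda}S_i$. Given the FK bonds outside $\Lambda$, those inside follow an FK measure with some boundary condition. Apply (R2) with $\varepsilon=\vartheta/8$. On the event described there, the contributions to $S$ are as follows.

* The largest cluster contributes at least $(\vartheta-\varepsilon)\ell^3$ in absolute value.
* The other clusters of diameter greater than $R$ contribute at most $\varepsilon\ell^3$.
* The small clusters touching the boundary of $\Lambda$ contribute at most $6(R+1)\ell^2\le\varepsilon\ell^3$.
* The remaining clusters are clusters of the whole system and carry independent fair signs. By Hoeffding's inequality, their contribution exceeds $\varepsilon\ell^3$ in absolute value with probability at most $2\exp\{-\varepsilon^2\ell^3/2(R+1)^3\}$.

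With $\mu=\vartheta/2$, the set $\mathcal B=\{|S|<\mu\ell^3\}$ therefore satisfies $\pi(\mathcal B)\le e^{-2\kappa\ell^2}$ for some $\kappa>0$ and all large $\ell$.

Only flips inside $\Lambda$ change $S$, and their rates are at most 1. By detailed balance, the stationary process enters $\mathcal B$ at a mean rate of at most $\ell^3\pi(\mathcal B)$. The probability $\delta$ that it visits $\mathcal B$ by time $t\le e^{\kappa\ell^2}$ thus obeys

$$\delta\le(1+\ell^3t)\,\pi(\mathcal B)\le(1+\ell^3)e^{-\kappa\ell^2}.$$

A flip changes $S$ by 2, so $S$ cannot change sign without visiting $\mathcal B$. For large $\ell$ this gives

$$\langle S(0)S(t)\rangle_\pi\ge\ell^6\{\mu^2(1-\delta)-\delta\}\ge\tfrac12\mu^2\ell^6 .$$

The left side equals $\|P_{t/2}S\|_\pi^2$. By the Cauchy–Schwarz inequality this is at most $\ell^3\sum_{i\in\Lambda}c_i(t)$. ∎

**Lemma 3.** *Consider a component of the magnet that does not wind around the lattice. Suppose each of its three projections on the coordinate planes has at most $s$ sites. Then its relaxation time is at most $s^2e^{24s/T}$. With $b=4+48/T$, all its spins satisfy*

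$$m_i(t)\le e^{-\sqrt t}\qquad\text{for } t\ge e^{bs}.$$

*Proof.* The component has $n\le s^2$ sites. In lexicographic order, an initial segment cuts at most one bond on each axis-parallel row, so $w\le3s$. Then (R3) gives the bound on the relaxation time $\tau'$ of the component.

The ordered state has the largest Gibbs weight, which is therefore at least $2^{-n}$. Hence $m_i(t)\le2^{n/2}e^{-t/\tau'}$. For $t\ge e^{bs}$, the inequality $e^{2s}\ge2s^4$ gives $\sqrt t\ge(1+s^2)\tau'$. Thus $t/\tau'\ge\sqrt t+s^2$, and the claim follows. ∎

### 3.3 Evolution from an ordered state and in equilibrium

**Theorem 1.** *Let $T<T_0$ and assume (E1) and (E2). There are positive constants $A,B,K,c,t_0$, depending only on $T$ and $\rho$, such that the following statements hold for $F=M$ and for $F=C$.*

*(a) For all large $L$, and all $t\ge t_0$ with $B\sqrt{\ln t}\le L$,*

$$[F(t)]\ \ge\ [F(t)]-[F(t^K)]\ \ge\ \exp(-A\sqrt{\ln t}). \tag{4}$$

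*(b) With probability tending to 1 as $L\to\infty$, an individual sample obeys (4), without the averages, for all $t_0\le t\le e^{c\ln^2L}$. With the same probability,*

$$\tau\ge\exp(c\ln^2L). \tag{5}$$

*Proof.* Choose $\ell=\lceil(\ln t/\kappa)^{1/2}\rceil$. For large $t$ we have $\ell\ge\ell_0$ and $\ell^2\le2\ln t/\kappa$. Set

$$K=\max(1,2b/\kappa),\qquad B=2\rho^{-2}\sqrt{2/\kappa},\qquad A=\sqrt{2/\kappa}\,\ln(1/q).$$

These choices ensure

$$t\le e^{\kappa\ell^2},\qquad t^K\ge e^{b\ell^2},\qquad L\ge2\ell/\rho^2,\qquad q^\ell\ge e^{-A\sqrt{\ln t}}.$$

By (2), every spin makes a nonnegative contribution to $F(t)-F(t^K)$. Different caged cubes are disjoint, since they are different components. By Lemma 2, Lemma 3 with $s=\ell^2$, and (2), each of them contributes at least

$$L^{-3}\ell^3\big(\mu^2/2-e^{-\sqrt t}\big)\ge2L^{-3}$$

once $t_0$ is large enough. In every sample, therefore,

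$$F(t)-F(t^K)\ge2X_\ell. \tag{6}$$

By (E1), random permutations of the coordinates do not change the ensemble. For large $L$ the event in (E2) has probability at least $1/2$. Lemma 1 then gives $[X_\ell]\ge q^\ell/2$, which proves (a).

For (b), let $\ell_*=\lfloor\ln L/(3\ln(1/q))\rfloor$, so that $q^\ell\ge L^{-1/3}$ for all $\ell\le\ell_*$. On the event in (E2), Lemma 1 and Chebyshev's inequality bound the probability of $X_\ell<q^\ell/2$ by $20(\ell+2)^2L^{-1/3}$. The sum of these bounds over $\ell\le\ell_*$ tends to zero.

So, with probability tending to 1, (6) yields (4) for all $t_0\le t\le e^{\kappa\ell_*^2}$. Such a sample also contains a caged cube of side $\ell_*$. Lemma 2 and $c_i(t)\le e^{-t/\tau}$ then give

$$\tau\ge e^{\kappa\ell_*^2}/\ln(2/\mu^2).$$

This proves (b) for a small enough $c$. ∎

We now compare with Ref. [4]. Any thermodynamic limit of $[M(t)]$ satisfies

$$M(t)-M(\infty)\ge e^{-A\sqrt{\ln t}},$$

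and the same holds for $C(t)$. By (R1) this applies at $T=3.9281$, where

$$\lim_{t\to\infty}\frac{\ln M(t)}{\ln t}=0,\qquad \frac{\ln\tau}{\ln L}\to\infty\ \text{ in probability}. \tag{7}$$

The asymptotic values are thus $\beta/\nu z=0$ and $z=\infty$, in place of those in (1).

The bound (4) holds on both sides of the transition and concerns the decaying part of $M$. The conclusion is therefore insensitive to a small error in the measured $T_c$. Part (b) shows that it does not come from averaging over exceptional samples.

### 3.4 Sequential removal of lines

In this procedure, lines are proposed independently and uniformly among all $3L^2$ lines. A proposal is accepted if it is disjoint from those accepted earlier. One stops when $n=\lfloor(1-p)L^2\rfloor$ lines are present, or when no line can be added. Property (E1) is evident. We verify (E2) with $\rho=(1-p)/400$.

Call a proposal *fresh* if neither of its two coordinate planes contains an earlier proposal. A fresh proposal is always accepted. Given the past, proposal number $j\le L$ is a fresh $k$-line with probability at least $\frac13(1-(j-1)/L)^2$. These numbers sum to at least $L/9$. By comparison with independent trials, the first $L$ proposals include at least $L/10$ fresh lines of each direction, with probability tending to 1.

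Fresh $k$-lines lie in distinct planes. Hence there are at least $L^2/100$ $k$-lines both of whose planes contain a fresh $k$-line. By the exclusion rule, no line of another direction can ever block one of them.

The target cannot be reached before step $n$. Each of these lines is therefore present at the end if it is proposed during steps $L+1,\dots,n$. The probability of this tends to

$$1-e^{-(1-p)/3}\ge\tfrac5{18}(1-p).$$

The events for different lines are negatively correlated. Since $5/1800>1/400$, Chebyshev's inequality gives (E2).

### 3.5 Optimality of the bounds

Give each coordinate plane an independent sign, equal to $+$ with probability $u\in(0,1)$. Remove the $k$-line $(x_{k+1},x_{k+2})$ exactly when its two planes have the signs $(+,-)$, in this order.

A plane then contains lines of only one direction, so the lines are disjoint. Property (E1) holds, and (E2) holds for any $\rho<u(1-u)$. A site keeps its spin exactly when its three planes have equal signs. Thus

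$$p=u^3+(1-u)^3 ,$$

which takes every value in $[1/4,1)$, including $0.8$. We call this the *saturated* ensemble.

**Theorem 2.** *In the saturated ensemble, for every $T<T_0$, there is $A'>0$ such that*

$$e^{-A\sqrt{\ln t}}\le[C(t)]\le[M(t)]\le e^{-A'\sqrt{\ln t}}$$

*for all large $t$ and $L\gg\sqrt{\ln t}$. With probability tending to 1, $\ln\tau$ lies between two positive multiples of $\ln^2L$.*

*Proof.* The lower bounds are Theorem 1.

Neighboring spins share two planes, so all planes that meet a given component have the same sign. Each component is therefore a box, the product of three runs of equal signs.

Let $u_*=\max(u,1-u)$ and $\ell<L$. A given site lies in a box with a side longer than $\ell$ with probability at most $3(\ell+1)u_*^\ell$. Taking $\ell=\lfloor(\ln t/b)^{1/2}\rfloor$ and applying Lemma 3 with $s=\ell^2$, we obtain

$$[M(t)]\le3(\ell+1)u_*^\ell+e^{-\sqrt t}.$$

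With probability tending to 1, all runs have length $O(\ln L)$. The relaxation time of the sample is the largest among its components, so Lemma 3 also gives $\ln\tau=O(\ln^2L)$. ∎

Under (E1) and (E2), then, neither the power $1/2$ in (4) nor the power 2 in (5) can be improved.

## 4. Other types of correlated disorder

Lemma 2 does not require the cube to be isolated. Consider any translation-invariant dilution in which a given cube of side $\ell$ is defect-free with probability $Q_\ell$. For $T<T_0$ and large $t$, Lemma 2 and (2) give

$$[M(t)]\ge[C(t)]\ge\tfrac12\mu^2Q_\ell,\qquad \ell=\lceil(\ln t/\kappa)^{1/2}\rceil. \tag{8}$$

In this section the limit $L\to\infty$ is taken first.

### 4.1 Crossing lines

Let each line be kept independently with probability $r$, so that $p=r^3$. This is Bernoulli line percolation [18]. Here $Q_\ell=p^{\ell^2}$, and (8) gives the lower bound $\frac12\mu^2t^{-2|\ln p|/\kappa}$.

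Suppose now that $r$ is below the site percolation threshold of the square lattice. Each projection of the component of the origin lies in a subcritical planar cluster. Such a cluster has more than $s$ sites with probability at most $e^{-c's}$ [19]. Lemma 3 with $s=\lfloor\ln t/b\rfloor$ yields

$$[M(t)]\le3e^{-c's}+e^{-\sqrt t}.$$

At such dilution, $[M(t)]$ and $[C(t)]$ lie between two negative powers of $t$. Linear defects alone therefore do not force the behavior (7).

### 4.2 Gaussian disorder

Let $p_i=1$ exactly when $\varphi_i>h$. Here $\varphi$ is a centered stationary Gaussian field with unit variance and covariance at least $g_0(1+|i-j|)^{-a}$. Disorder of this type was simulated in Refs. [3,6].

Inside a cube of side $\ell$, all covariances are at least $\sigma^2=g_0(2\ell)^{-a}$. By Slepian's inequality [20], $Q_\ell$ is at least the corresponding probability for the field $\sigma Z+\sqrt{1-\sigma^2}\,Z_i$, where $Z$ and the $Z_i$ are independent standard Gaussians. Therefore

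$$Q_\ell\ge\mathbb P\big(\sigma Z>|h|+\sqrt{8\ln\ell}\big)\;\mathbb P\big(\min_iZ_i\ge-\sqrt{8\ln\ell}\big).$$

The second factor is at least $1-\ell^3\ell^{-4}$, and the first is at least $\exp(-c_1\ell^a\ln\ell)$. Substituting in (8) gives the following result.

**Theorem 3.** *For this Gaussian dilution, every $T<T_0$ and all large $t$,*

$$[M(t)]\ge[C(t)]\ge\exp\{-c_2(\ln t)^{a/2}\ln\ln t\}.$$

For $a<2$ this decay is slower than any power. It excludes the law (1) with a positive exponent at any critical point below $T_0$.

## 5. Concluding remarks

The Ising model with disjoint axis-parallel defects has no finite dynamic exponent at its reported critical temperature. The condition imposed in Ref. [4] to match the WH model lowers the cost of a defect-free cube from order $\ell^2$ to at most order $\ell$, while the barrier to reversing the cube remains of order $\ell^2$. The pair correlation of the impurities does not reveal this change. The finite $z$ of the WH fixed point [2] cannot describe the asymptotic relaxation of this lattice model.

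The results have the following limits.

1. The bounds are asymptotic and their constants are not optimized. They do not conflict with power-law fits for $t\le10^3$ and $L\le128$. They show that the fitted values are effective exponents.
2. The theorems cover all $T<T_0$. That the true transition at $p=0.8$ lies in this range is taken from simulations, which give $3.93$ against $4.51$.
3. The matching upper bounds are proved for the saturated ensemble, which has only finite clusters. For sequential removal, the decay could be slower still than (4).
4. We make no statement about the static exponents, the evolution from a disordered state, or the XY model. In the XY model a cube reverses by rotation without crossing a barrier, so the argument of Lemma 2 does not apply.
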